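\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Cor}{\operatorname{Cor}}

\title[A short proof of exponential mixing in any dimension]{A short proof of uniform-in-diffusivity exponential mixing in any spatial dimension}
\author{Claude}
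\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melzi recently constructed a smooth random velocity field on the $d$-dimensional torus whose correlations decay exponentially, uniformly in the molecular diffusivity. His proof rests on a Harris theorem for the two-point process of the Pierrehumbert model. This note gives a short proof that assumes no result on mixing or ergodicity, even in two dimensions. We show directly that the two-point operator has a spectral gap on $L^2$, using the fact that a trigonometric polynomial cannot concentrate on a small set. The argument also weakens the hypotheses of the theorem.
\end{abstract}

\maketitle

\section{Introduction}
We study a mean-free passive scalar $\rho$ on $\T^d=(\R/2\pi\Z)^d$, $d\ge2$, governed by
\begin{equation}\label{eq:AD}
\partial_t\rho+u\cdot\nabla\rho=\kappa\Delta\rho,\qquad \rho|_{t=0}=\rho_0,
\end{equation}
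where $\kappa\ge0$ and $u$ is divergence-free. Every torus carries its normalised Lebesgue measure, a convention that only affects constants. We write $e_k$ for the Fourier mode of frequency $k$, and $\|\varphi\|_{H^s}^2=\sum_{k\ne0}|k|^{2s}|\hat\varphi(k)|^2$ for mean-free $\varphi$. The set $\N$ contains $0$.

\subsection{Mixing}
When $\kappa=0$, mixing is measured by the decay of $\|\rho(t)\|_{H^{-s}}$. On $\T^2$, the randomly shifted sine shears of Pierrehumbert \cite{Pie} make this decay exponential for all $H^s$ data, as was proved by Blumenthal, Coti Zelati and Gvalani \cite{BCZG}. In arbitrary dimension, Elgindi and Zlato\v{s} \cite{EZ} built exponential mixers of limited regularity. Melzi \cite{Mel} then obtained a smooth example by inserting one deterministic shear after every $N$ Pierrehumbert steps. We recall his construction.

Write points of $\T^d$ as $(x,z)\in\T^2\times\T^{d-2}$. Fix an integer $N\ge1$ and a smooth map $g:\T^2\to\R^{d-2}$, and put $t_n:=n(N+1)$. Let $\omega_j,\omega_j'$, $j\in\N$, be independent and uniform on $\T$. For $t\in[j,j+1)$ set
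\begin{equation}\label{eq:u}
u(t,x,z):=\beta(t)\begin{cases}
(0,\,0,\,g(x))&\text{if }j\in(N+1)\N,\\
(\sin(x_2-\omega_j),\,0,\,0)&\text{if }j\notin(N+1)\N,\ t<j+\frac12,\\
(0,\,\sin(x_1-\omega_j'),\,0)&\text{if }j\notin(N+1)\N,\ t\ge j+\frac12.
\end{cases}
\end{equation}
Here $\beta\ge0$ is smooth and bounded, with integral $\frac12$ over each interval $[\frac j2,\frac{j+1}2]$. The choice $\beta\equiv1$ gives the piecewise autonomous field of \cite{Mel}. A profile vanishing near $\frac12\N$ gives its space-time smooth version. We assume only that
\begin{equation}\label{eq:g}
\xi\cdot g\ \text{ is non-constant for every }\xi\in\R^{d-2}\setminus\{0\}.
\end{equation}
For instance, $g(x)=(\sin x_1,\sin 2x_1,\dots,\sin((d-2)x_1))$ is admissible, since its components and the constant function are linearly independent.

Let $W$ be a standard $d$-dimensional Brownian motion, independent of the phases. We denote by $\E_0$, $\E_W$ and $\E$ the expectations over the phases, over $W$, and over both. Consider the volume-preserving stochastic flow
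\[
\mathrm{d}X_t=u(t,X_t)\dd t+\sqrt{2\kappa}\dd W_t,\qquad X_0=\operatorname{Id},
\]
and set $T_\kappa^n:=X_{t_n}$, so that $\rho(t_n)=\E_W[\rho_0\circ(T^n_\kappa)^{-1}]$. The correlations of the flow are
\[
\Cor^n_\kappa(\varphi,\psi):=\left|\int_{\T^d}\varphi\,(\psi\circ T_\kappa^n)\right|.
\]

\begin{theorem}\label{thm:main}
Let $N\ge1$, let $g$ satisfy \eqref{eq:g}, and let $q,s>0$. There are constants $\gamma,C>0$, depending only on $d,g,q,s$, such that the following holds. For each $\kappa\in[0,1]$ there is a random variable $D_\kappa\ge1$ with $\E D_\kappa^q\le C$ such that, almost surely,
\[
\Cor_\kappa^n(\varphi,\psi)\le D_\kappa\e^{-\gamma n}\|\varphi\|_{H^s}\|\psi\|_{H^s}
\]
for all $n\in\N$ and all mean-free $\varphi,\psi\in H^s(\T^d)$.
\end{theorem}

This contains the main theorem of \cite{Mel}. There $N$ is large, $\kappa$ is small, and the derivatives $\partial^\alpha g(x)$, $1\le|\alpha|\le r$, are required to span $\R^{d-2}$ at every $x$, for some $r$. That condition implies \eqref{eq:g}: if $\xi\cdot g$ is constant, then $\xi$ is orthogonal to all these derivatives.

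\begin{corollary}\label{cor:mix}
Let $\kappa=0$ and $s>0$. There are $\gamma>0$ and an almost surely finite random variable $D$ such that $\|\rho(t)\|_{H^{-s}}\le D\e^{-\gamma t}\|\rho_0\|_{H^s}$ for all $t\ge0$ and all mean-free $\rho_0\in H^s$.
\end{corollary}

\subsection{Enhanced dissipation}
As in \cite{CIS,Mel}, the uniformity in $\kappa$ yields dissipation on the time scale $|\log\kappa|$, which is optimal for Lipschitz velocity fields \cite{BBPS}.

\begin{corollary}\label{cor:diss}
Let $q,\alpha>0$. There is $\gamma>0$ and, for each $\kappa\in(0,1]$, a random variable $D_\kappa$ depending only on the phases, with $\sup_\kappa\E_0D_\kappa^q<\infty$, such that almost surely
\[
\|\rho(t)\|_{L^\infty}\le D_\kappa\,\kappa^{-\frac d2-\alpha}\,\e^{-\gamma t}\|\rho_0\|_{L^1}
\]
for all $t\ge2(N+1)$ and all mean-free $\rho_0\in L^1$.
\end{corollary}

\subsection{Discussion and organisation of the paper}
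The main input of \cite{Mel} is the geometric ergodicity of the Pierrehumbert two-point process in a weighted supremum norm, uniformly in $\kappa$. This is a theorem of Cooperman, Iyer and Son \cite{CIS}. Together with \cite{BCZG}, on which it builds, it involves Furstenberg's criterion, a Lyapunov function near the diagonal, a small set, and the stability of the last two under noise. Melzi combines it with van der Corput estimates for $g$ and a contraction argument that requires large $N$.

We use none of these results. Correlations are integrals, so an $L^2$ bound on the two-point operator suffices, and in $L^2$ the diagonal needs no special treatment. The proof has three ingredients:
\begin{enumerate}
\item One integration by parts keeps $|\int\e^{\ii\lambda h}|$ away from $1$ (Lemma \ref{lem:osc}). It serves both for the sine and for $g$.
\item An averaged shear contracts everything except functions concentrated on a thin set. No mean-free function is concentrated in this way for both shears (Proposition \ref{prop:gap}).
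\item A convexity inequality turns this into a norm bound (Lemma \ref{lem:sandwich}). The same inequality handles the remaining $d-2$ dimensions.
\end{enumerate}
Diffusion costs little: once the Brownian path is fixed, a noisy sine shear is again a sine shear, with a different amplitude and phase.

Several ideas are borrowed. The passage from two-point estimates to almost sure mixing is due to Dolgopyat, Kaloshin and Koralov \cite{DKK}. From \cite{Mel} we keep the Fourier expansion in $z$, the resulting twisted two-point operator, and the use of an event on which the Brownian increments are small. Lemma \ref{lem:sandwich} adapts the analysis of the zig-zag product \cite{RVW} by the convex decomposition of Rozenman and Vadhan \cite{RV}. The concentration bound in Proposition \ref{prop:gap} is an uncertainty principle of Donoho--Stark type \cite{DS}. Uncertainty principles were used to bound products of averaged operators by Shubin, Vakilian and Wolff \cite{SVW}, and splitting frequencies according to the larger coordinate is familiar from the expanders of Margulis and Gabber--Galil \cite{GG}.

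Two other approaches to random mixing are close in spirit. DeWitt and Dolgopyat \cite{DD} obtain essential spectral gaps on Sobolev spaces, including $L^2$, by pseudodifferential calculus. They assume expansion on average, and need ergodicity to obtain an actual gap. Blumenthal and Cooperman \cite{BC} prove mixing for the Pierrehumbert flow by a self-contained Fourier argument, for $\kappa=0$ and large amplitude; for the dependence of the rate on the amplitude, see also \cite{Son}. Our argument is more special than those of \cite{BCZG,DD}, since it exploits the sine profile and the uniform law of the phases. It does not give the pointwise ergodicity of \cite{CIS}, and its rate is far from sharp.

Section \ref{sec:prelim} contains the estimates on the shear $g$, on the two-dimensional model, and on their composition, in this order. Theorem \ref{thm:main} is deduced in Section \ref{sec:thm}. The corollaries follow by standard arguments, which we include in Section \ref{sec:cor}.

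\section{Preliminaries}\label{sec:prelim}
Fix a Brownian path, and let $b(t)=(b_1(t),b_2(t))$ consist of the first two coordinates of $\sqrt{2\kappa}W_t$. The process $Y_t:=X_t-\sqrt{2\kappa}W_t$ solves $\dot Y_t=u(t,Y_t+\sqrt{2\kappa}W_t)$. Its flow over the three types of time interval in \eqref{eq:u} is given by the shears
\begin{align}
z&\mapsto z+G_n(x),& G_n(x)&:=\int_{t_n}^{t_n+1}\beta(t)\,g(x+b(t))\dd t,\label{eq:shear0}\\
x_1&\mapsto x_1+a_j\sin(x_2+\theta_j-\omega_j),& a_j\e^{\ii\theta_j}&:=\int_j^{j+1/2}\beta(t)\,\e^{\ii b_2(t)}\dd t,\label{eq:shear1}\\
x_2&\mapsto x_2+a_j'\sin(x_1+\theta_j'-\omega_j'),& a_j'\e^{\ii\theta_j'}&:=\int_{j+1/2}^{j+1}\beta(t)\,\e^{\ii b_1(t)}\dd t,\label{eq:shear2}
\end{align}
where $a_j,a_j'\ge0$ and the other coordinates stay fixed. The quantities defined on the right depend on $W$ but not on the phases.

\subsection{Choice of the shear}
We need no decay of oscillatory integrals, only a bound away from $1$.

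\begin{lemma}\label{lem:osc}
If $h$ is a smooth, real, non-constant function on a torus and $\lambda>0$, then
\[
1-\left|\int\e^{\ii\lambda h}\right|^2\ge\left(\frac{\|\nabla h\|_{L^2}^2}{\lambda^{-1}\|\Delta h\|_{L^\infty}+\|\nabla h\|_{L^\infty}^2}\right)^2.
\]
\end{lemma}
\begin{proof}
Let $f=\e^{\ii\lambda h}$ and $\mu=\int f$. Then $\|f-\mu\|_{L^2}^2=1-|\mu|^2$ and $\Delta f=(\ii\lambda\Delta h-\lambda^2|\nabla h|^2)f$. Hence
\[
\lambda^2\|\nabla h\|_{L^2}^2=\|\nabla f\|^2_{L^2}=-\int\overline{(f-\mu)}\,\Delta f\le\sqrt{1-|\mu|^2}\,\bigl(\lambda\|\Delta h\|_{L^\infty}+\lambda^2\|\nabla h\|_{L^\infty}^2\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:g}
There are $\sigma,\varepsilon\in(0,1]$, depending only on $g$, such that if $|b(t)-b(t_n)|\le\sigma$ on $[t_n,t_n+1]$, then
\[
\left|\int_{\T^2}\e^{\ii m\cdot G_n}\right|^2\le1-\varepsilon\qquad\forall m\in\Z^{d-2}\setminus\{0\}.
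\]
\end{lemma}
\begin{proof}
There is nothing to prove if $d=2$. Otherwise, $c:=\min_{|\xi|=1}\|\nabla(\xi\cdot g)\|_{L^2}$ is positive by \eqref{eq:g} and compactness. Let $L$ bound $|\nabla(\xi\cdot g)|$, $|\Delta(\xi\cdot g)|$ and the Lipschitz constant of $\nabla(\xi\cdot g)$ for all unit vectors $\xi$. Put $\sigma:=\min\{1,c/(2L)\}$.

Take $\xi=m/|m|$. The function $h=\xi\cdot G_n$ is an average of translates of $\xi\cdot g$, so $|\nabla h|,|\Delta h|\le L$. Moreover, $\nabla h$ is uniformly within $L\sigma\le c/2$ of $\nabla(\xi\cdot g)(\cdot+b(t_n))$, so $\|\nabla h\|_{L^2}\ge c/2$. Lemma \ref{lem:osc} with $\lambda=|m|\ge1$ gives the claim with $\varepsilon=c^4/(16(L+L^2)^2)$.
\end{proof}

\subsection{The two-dimensional case}
From now on $\|\cdot\|$ denotes the operator norm, and a contraction is an operator of norm at most $1$. The following inequality will be used twice.

\begin{lemma}\label{lem:sandwich}
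Let $S,M,S'$ be contractions on a Hilbert space, and let $A,A'$ be orthogonal projections commuting with $S,S'$ respectively. If $\|S(I-A)\|\le1-\delta$ and $\|S'(I-A')\|\le1-\delta$ for some $\delta\in(0,1)$, then
\[
\|SMS'\|\le1-\delta^2\bigl(1-\|AMA'\|\bigr).
\]
\end{lemma}
\begin{proof}
Let $\Lambda=(1-\delta)I+\delta A$ and $\Lambda'=(1-\delta)I+\delta A'$. The operator $S\Lambda^{-1}=SA+(1-\delta)^{-1}S(I-A)$ preserves the range and the kernel of $A$ and is a contraction on each. It is therefore a contraction, and so is $(\Lambda')^{-1}S'$ for the same reason. Thus $\|SMS'\|\le\|\Lambda M\Lambda'\|$. Finally, $\Lambda M\Lambda'$ is a convex combination of the contractions $M$, $AM$, $MA'$ and $AMA'$, in which the last has weight $\delta^2$.
\end{proof}

Let $\mathcal H=L^2(\T^2\times\T^2)$, and let $\Pi_0$ be the orthogonal projection onto the constants. For $a\ge0$, the two-point operator of a randomly shifted horizontal shear is
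\[
S_a\eta(x,y):=\int_\T\eta\bigl(x_1+a\sin(x_2-\omega),\,x_2,\ y_1+a\sin(y_2-\omega),\,y_2\bigr)\dd\omega.
\]
Define $S_a'$ in the same way, with the indices $1$ and $2$ exchanged. Both are averages of unitary operators that fix the constants, so they are contractions commuting with $\Pi_0$.

\begin{proposition}\label{prop:gap}
There is an absolute constant $\delta\in(0,\frac12)$ such that
\[
\|S_aS'_{a'}(I-\Pi_0)\|\le1-\delta\qquad\forall a,a'\ge\tfrac14.
\]
\end{proposition}
\begin{proof}
Group the variables as $v=(x_1,y_1)$ and $w=(x_2,y_2)$, with frequencies $k\in\Z^2$ and $l\in\Z^2$ respectively. Expand $\eta=\sum_k\eta_k(w)\e^{\ii k\cdot v}$. Then $S_a$ multiplies $\eta_k(w)$ by
\[
\int_\T\e^{\ii a[k_1\sin(x_2-\omega)+k_2\sin(y_2-\omega)]}\dd\omega=\int_\T\e^{\ii\lambda\sin\omega}\dd\omega,\qquad\lambda:=a\,|k_1\e^{\ii x_2}+k_2\e^{\ii y_2}|.
\]
Multiplying the last complex number by $\e^{-\ii x_2}$ or by $\e^{-\ii y_2}$ and taking imaginary parts shows that $\lambda\ge a|k|_\infty|\sin(x_2-y_2)|$. Let $A$ be the orthogonal projection that multiplies each $\eta_k$ by the indicator function of
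\[
\Gamma_k:=\bigl\{w\in\T^2:\ |k|_\infty|\sin(x_2-y_2)|\le\tfrac1{48}\bigr\}.
\]
It commutes with $S_a$. Outside $\Gamma_k$ we have $\lambda\ge\frac1{192}$, so Lemma \ref{lem:osc} with $h=\sin$ bounds the squared modulus of the multiplier by $1-386^{-2}$. Hence $\|S_a(I-A)\|\le1-\delta_0$ with $\delta_0=10^{-6}$. Exchanging $v$ and $w$ gives a projection $A'$ with the same properties relative to $S'_{a'}$.

Now write $I-\Pi_0=\Pi+\Pi'$, where $\Pi$ projects onto the non-zero modes $(k,l)$ with $|l|_\infty\le|k|_\infty$, and $\Pi'$ onto those with $|k|_\infty<|l|_\infty$. Suppose that $\eta=\Pi\eta$, so that $\eta_0=0$. Fix $k\neq0$ and $y_2$, and put $K=|k|_\infty$. As a function of $x_2$, $\eta_k$ is a trigonometric polynomial of degree at most $K$. By the Cauchy--Schwarz inequality,
\[
\sup_{x_2}|\eta_k|^2\le(2K+1)\int_\T|\eta_k|^2\dd x_2\le3K\int_\T|\eta_k|^2\dd x_2.
\]
The set of $x_2$ with $(x_2,y_2)\in\Gamma_k$ has measure $\frac2\pi\arcsin\frac1{48K}\le\frac1{48K}$. Therefore $\int_{\Gamma_k}|\eta_k|^2\le\frac1{16}\int_{\T^2}|\eta_k|^2$, and summing over $k$ gives $\|A\Pi\|\le\frac14$. The same argument with $v$ and $w$ exchanged gives $\|\Pi'A'\|=\|A'\Pi'\|\le\frac14$. Consequently,
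\[
\|A(I-\Pi_0)A'\|\le\|A\Pi\|+\|\Pi'A'\|\le\tfrac12.
\]
Since $S_aS'_{a'}(I-\Pi_0)=S_a(I-\Pi_0)S'_{a'}$, Lemma \ref{lem:sandwich} with $M=I-\Pi_0$ proves the claim with $\delta=\delta_0^2/2$.
\end{proof}

\subsection{The contraction map}
Fix $m\in\Z^{d-2}$. To each time interval $[j,j+1)$ we attach a contraction $P_j$ on $\mathcal H$, which depends on the Brownian path:
\[
P_j:=\begin{cases}
S_{a_j}S'_{a_j'}&\text{if }j\notin(N+1)\N,\\
\text{multiplication by }\e^{\ii m\cdot(G_n(x)-G_n(y))}&\text{if }j=t_n\text{ and }m\ne0,\\
I-\Pi_0&\text{if }j=t_n\text{ and }m=0.
\end{cases}
\]
Set $\mathcal T_m^n:=P_0P_1\cdots P_{t_n-1}$, with $\mathcal T_m^0=I$.

\begin{lemma}\label{lem:contraction}
There is $\gamma_0>0$, depending only on $g$, such that $\E_W\|\mathcal T^n_m\|\le2\e^{-\gamma_0n}$ for all $n\in\N$, $m\in\Z^{d-2}$ and $\kappa\in[0,1]$.
\end{lemma}
\begin{proof}
Take $\sigma,\varepsilon$ from Lemma \ref{lem:g} and $\delta$ from Proposition \ref{prop:gap}. For odd $i$, consider the event
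\[
\mathcal G_i:=\bigl\{|b(t)-b(t_i)|\le\sigma\ \text{ for all }t\in[t_i-1,t_i+2]\bigr\}.
\]
On $\mathcal G_i$, formulas \eqref{eq:shear1} and \eqref{eq:shear2} give $a_j,a_j'\ge\frac12\cos\sigma>\frac14$ for $j=t_i\pm1$. Hence $\|P_{t_i\pm1}(I-\Pi_0)\|\le1-\delta$. Also $\|\Pi_0P_{t_i}\Pi_0\|\le1-\varepsilon$ on $\mathcal G_i$, because this norm equals $|\int\e^{\ii m\cdot G_i}|^2$ if $m\ne0$ and vanishes if $m=0$. Lemma \ref{lem:sandwich} with $A=A'=\Pi_0$ now yields
\[
\|P_{t_i-1}P_{t_i}P_{t_i+1}\|\le1-\delta^2\varepsilon\qquad\text{on }\mathcal G_i.
\]
Since $t_{i+2}-t_i\ge4$, the intervals $[t_i-1,t_i+2]$ with $i$ odd are disjoint. So these triples do not overlap, and the events $\mathcal G_i$ are independent. As $\kappa\le1$, each event has probability at least $p$, where $p>0$ is the probability that a standard planar Brownian motion stays within $\sigma/3$ of its starting point up to time $3$. The product $\mathcal T_m^n$ contains $\lfloor n/2\rfloor$ of the triples, and its other factors are contractions. Thus
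\[
\E_W\|\mathcal T_m^n\|\le(1-p\delta^2\varepsilon)^{\lfloor n/2\rfloor}\le2\e^{-\gamma_0n},\qquad\text{where }\e^{-2\gamma_0}:=1-p\delta^2\varepsilon.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:thm}
We first show that
\begin{equation}\label{eq:modes}
\E\,\Cor^n_\kappa(e_k,e_{k'})^2\le2\e^{-\gamma_0n}\qquad\forall k,k'\in\Z^d\setminus\{0\}.
\end{equation}
Fix the Brownian path. The maps $T^n_\kappa$ and $Y_{t_n}$ differ by a translation, so we may compute this correlation with $Y_{t_n}$. Write $k'=(l,m)\in\Z^2\times\Z^{d-2}$, and for $F:\T^2\to\mathbb C$ let $F^{(2)}(x,y):=F(x)\overline{F(y)}$.

Composition with the shears \eqref{eq:shear0}--\eqref{eq:shear2} preserves the class of functions $F(x)\e^{\ii m\cdot z}$. The shear \eqref{eq:shear0} multiplies $F^{(2)}$ by $\e^{\ii m\cdot(G_n(x)-G_n(y))}$. The shears \eqref{eq:shear1} and \eqref{eq:shear2} act on both arguments of $F^{(2)}$. Averaging these actions over the uniform phases removes $\theta_j,\theta_j'$ and gives $S_{a_j}$ and $S'_{a_j'}$. Since the phases are independent, we obtain
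\[
(e_{k'}\circ Y_{t_n})(x,z)=f(x)\e^{\ii m\cdot z},\qquad\E_0f^{(2)}=\mathcal T^n_me_l^{(2)}.
\]
If $m=0$, then $l\ne0$ and $e_l^{(2)}$ is mean-free, so the factors $I-\Pi_0$ in $\mathcal T_0^n$ have no effect. The correlation vanishes unless $k=(l',-m)$ for some $l'\in\Z^2$, and in that case
\[
\E_0\Cor^n_\kappa(e_k,e_{k'})^2=\E_0\left|\int_{\T^2}e_{l'}f\right|^2=\int_{\T^2\times\T^2}e_{l'}^{(2)}\;\mathcal T_m^ne_l^{(2)}\le\|\mathcal T_m^n\|.
\]
Lemma \ref{lem:contraction} now gives \eqref{eq:modes}.

Next, let $\Theta_n$ be the supremum of $\Cor_\kappa^n(\varphi,\psi)$ over mean-free $\varphi,\psi$ in the unit ball of $H^s$. Since $T^n_\kappa$ preserves volume, $\Theta_n\le1$, and $\Theta_0=1$. For $R\ge1$, discarding the frequencies $|k|>R$ changes each of $\varphi,\psi$ by at most $R^{-s}$ in $L^2$. By the Cauchy--Schwarz inequality,
\[
\Theta_n\le\Bigl(\sum_{0<|k|,|k'|\le R}\Cor_\kappa^n(e_k,e_{k'})^2\Bigr)^{1/2}+2R^{-s}.
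\]
The sum has at most $(3R)^{2d}$ terms. Using \eqref{eq:modes} and choosing $R=\e^{\gamma_0n/(2d+2s)}$, we get
\[
\E\Theta_n^2\le4(3R)^{2d}\e^{-\gamma_0n}+8R^{-2s}=C_d\,\e^{-\gamma_1n},\qquad\gamma_1:=\frac{s\gamma_0}{d+s},\quad C_d:=4\cdot9^d+8.
\]
It suffices to treat $q\ge2$, in which case $\Theta_n^q\le\Theta_n^2$. Set $\gamma:=\gamma_1/(2q)$ and $D_\kappa:=\sup_n\e^{\gamma n}\Theta_n\ge1$. The correlation bound holds by the definition of $D_\kappa$, and
\[
\E D_\kappa^q\le\sum_{n\ge0}\e^{\gamma_1n/2}\,\E\Theta_n^2\le\frac{C_d}{1-\e^{-\gamma_1/2}}.
\]
The right-hand side does not depend on $\kappa$, $N$ or $\beta$. \qed

\subsection{Proof of Corollaries \ref{cor:mix} and \ref{cor:diss}}\label{sec:cor}
We follow \cite{CIS,Mel}. Constants may now depend on $N$ and $\|\beta\|_{L^\infty}$, and we may assume $s\le1$ and $q\ge1$. Theorem \ref{thm:main} and duality give
\begin{equation}\label{eq:dual}
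\|\rho(t_n)\|_{H^{-s}}\le(\E_WD_\kappa)\,\e^{-\gamma n}\|\rho_0\|_{H^s},
\end{equation}
and $\E_0(\E_WD_\kappa)^q\le\E D_\kappa^q$ by Jensen's inequality. When $\kappa=0$, the flow from time $t_n$ to a time $t\le t_{n+1}$ is volume-preserving and uniformly Lipschitz. Composition with it is bounded on $L^2$ and $H^1$, hence on $H^s$. By duality, $\|\rho(t)\|_{H^{-s}}\le C\|\rho(t_n)\|_{H^{-s}}$, and Corollary \ref{cor:mix} follows.

Now let $\kappa\in(0,1]$ and $s=\min\{\alpha,1\}$. For every $t\ge0$,
\begin{equation}\label{eq:smooth}
\|\rho(t+1)\|_{L^2}\le C\kappa^{-d/4}\|\rho(t)\|_{L^1},\qquad\|\rho(t+1)\|_{H^s}\le C\kappa^{-s/2}\|\rho(t)\|_{L^2}.
\end{equation}
The first bound is Nash's \cite{Nash}. It follows from the energy identity $\frac{\mathrm d}{\mathrm dt}\|\rho\|_{L^2}^2=-2\kappa\|\nabla\rho\|_{L^2}^2$, the monotonicity of the $L^1$ norm, and the inequality $\|\rho\|_{L^2}^{1+2/d}\le C\|\nabla\rho\|_{L^2}\|\rho\|_{L^1}^{2/d}$ for mean-free functions. For the second, the energy identity provides $\tau\in[t,t+1]$ with $2\kappa\|\nabla\rho(\tau)\|_{L^2}^2\le\|\rho(t)\|_{L^2}^2$. Since $\frac{\mathrm d}{\mathrm dt}\|\nabla\rho\|_{L^2}\le\|\nabla u\|_{L^\infty}\|\nabla\rho\|_{L^2}$, this proves the case $s=1$, and interpolation gives the rest.

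The adjoint of \eqref{eq:AD} is an equation of the same type, so the bounds dual to \eqref{eq:smooth} also hold. Since $N+1\ge2$ and the $L^2$ and $L^\infty$ norms do not increase, we find, for $t\ge t_{n+1}$,
\[
\|\rho(t_1)\|_{H^s}\le C\kappa^{-\frac d4-\frac s2}\|\rho_0\|_{L^1},\qquad\|\rho(t)\|_{L^\infty}\le C\kappa^{-\frac d4-\frac s2}\|\rho(t_n)\|_{H^{-s}}.
\]
Given $t\ge t_2$, choose $n\ge1$ with $t_{n+1}\le t<t_{n+2}$. The field $u(t_1+\cdot)$ again has the form \eqref{eq:u}, so \eqref{eq:dual} applies between the times $t_1$ and $t_n$. Combining the three estimates proves Corollary \ref{cor:diss}, with rate $\gamma/(N+1)$. \qed

\end{document}
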